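\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\X{\mathbf{X}}
\newcommand\G{\mathbf{G}}
\newcommand\B{\mathbf{B}}
\newcommand\s{\mathfrak{s}}
\newcommand\uu{\mathfrak{u}}
\newcommand\n{^{-1}}
\newcommand\vto{\rightsquigarrow}
\newcommand\eps{\varepsilon}
\newcommand\coarse{{\mathrm{coarse}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\pr{pr}

\begin{document}

\title{A Short Proof of the Classification of Toric Symplectic Stacks}
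\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that compact toric symplectic stacks are classified by simple polytopes with a label on each facet. The labels lie in the fundamental group of the stacky torus. If the torus has trivial isotropy, this is Hoffman's theorem. In general it corrects that theorem, whose invariant is slightly too coarse, and we determine exactly when his invariant suffices.
\end{abstract}

\maketitle

\section{Introduction}

Delzant's theorem \cite{De} says that a compact toric symplectic manifold can be recovered from the image of its moment map, and that the images which occur are the simple, rational, smooth polytopes. Lerman and Tolman \cite{LT} removed smoothness by passing to orbifolds, at the price of a positive integer on each facet. Prato \cite{Pr} removed rationality from Delzant's construction by replacing the lattice of the torus with a quasilattice.

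Hoffman \cite{H} characterized the resulting spaces intrinsically, as \'etale symplectic stacks with an action of a stacky torus. Such a torus is the quotient of a vector space $V$ by a homomorphism $\partial\colon Q\to V$ from a finitely generated abelian group. The main result of that paper, \cite[Theorem~6.1]{H}, asserts that compact toric symplectic stacks are classified by \emph{decorated} polytopes. These amount to simple polytopes with an inward normal $\lambda_j\in\partial(Q)$ chosen for each facet. Our purpose is to give a short proof of the classification.

When $\partial$ is not injective, the statement as given in \cite{H} is false in general. The weighted projective stack $\mathbb{P}(2,2)$ and the product $\mathbb{CP}^1\times\B(\Z/2)$ have the same decorated polytope, but they are not equivalent even as stacks (Example~\ref{counterexample}). The remedy is to label each facet by an element $q_j\in Q$, and not only by its image $\lambda_j$. With this change we prove the classification for all compact toric symplectic stacks (Theorem~\ref{main}). We then deduce Hoffman's statement in every case in which it is true, including all cases with $\partial$ injective (Corollary~\ref{decorated}).

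The argument of \cite{H} is the only earlier one we know for stacks of this generality. The classifications in \cite{KL,LT,Mo} concern proper actions, and that of \cite{RZ} starts from a special atlas. Our proof is simpler than Hoffman's in three respects. First, to obtain a local torus action we use only that two sections of a Hausdorff \'etale map which agree at a point agree on its component. This replaces the topological induction by which \cite{H} shows that the regular values are connected. Second, we never glue equivalences of stacks. We build one map from the moment-angle manifold of the polytope to the stack, and it turns out to be Delzant's atlas. Finally, we glue that map from two pieces at a time. No cocycle condition arises, and we need neither sheaf cohomology nor the classification of gerbes.

Beyond the basic theory of Hamiltonian stacks \cite{HS}, we quote only the slice theorem for ordinary torus actions and the Tietze--Nakajima theorem. We use no result of \cite{H}, and we do not use Delzant's theorem.

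Several of the ideas have earlier sources. In Section~\ref{sec4}, deriving completeness of the flows from countability, placing their periods in $\partial(Q)$, and studying arrows through nearby regular points all follow \cite[Section~4]{H}. The division argument in Section~\ref{sec7} is an elementary case of a theorem of Haefliger and Salem \cite{HaS}. Cutting off the Hamiltonian of an automorphism goes back to the argument of Lerman, Tolman and Woodward in \cite[Section~7]{LT}, and induction over boxes is the classical device from the Cousin problems. Our model is the Delzant--Prato quotient, written as a symplectic cut \cite{Le,MS}. Labels in a group with torsion are due to Borisov, Chen and Smith \cite{BCS}; see \cite{Sa} for the symplectic version, and \cite{FMN,KLMV} for the gerbes which such labels produce.

Sections~\ref{sec2} and~\ref{sec3} set up notation and restate the definition of a toric stack. Section~\ref{sec4} gives the local normal form, and Section~\ref{sec5} constructs the labeled polytope. The main theorem is stated in Section~\ref{sec6}. Uniqueness is proved in Sections~\ref{sec7} and~\ref{sec8}. Section~\ref{sec9} contains existence and the comparison with decorated polytopes.

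\section{Background on Hamiltonian stacks}\label{sec2}

As in \cite{H}, all manifolds, including manifolds of arrows, are Hausdorff and second countable. The Hausdorff condition on arrows passes to every presentation of the stack with a Hausdorff manifold of objects.

\subsection*{Stacky tori}

A \emph{quasilattice} is a homomorphism $\partial\colon Q\to V$, where $Q$ is a finitely generated abelian group, $V\cong\R^n$, and $\partial(Q)$ spans $V$. It presents a \emph{stacky torus} $\G=\B(Q\ltimes V)$. Every stacky torus is presented by the quasilattice $\pi_1(\G)\to\Lie(\G)$ \cite[Proposition~6.11.3]{HS}. Thus equivalences of stacky tori induce isomorphisms of quasilattices, and conversely.

\subsection*{Hamiltonian stacks}

By \cite[Theorems~6.8.1 and~7.3.2]{HS}, every Hamiltonian $\G$-stack $(\X,\omega,\mu)$ is presented by a Hamiltonian groupoid with a strict action of $Q\ltimes V$. We always fix such a presentation. It consists of the following data.
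\begin{enumerate}
\item A Lie groupoid $X_1\rightrightarrows X_0$ with discrete isotropy groups, and a closed basic $2$-form $\omega$ on $X_0$ whose kernel is the tangent bundle to the orbits.
\item An action of $V$ on this groupoid, and for each $q\in Q$ a smooth natural transformation $\eps_q(x)\colon x\to\partial q\cdot x$, such that
\[
v\cdot\eps_q(x)=\eps_q(v\cdot x),\qquad \eps_{q+r}(x)=\eps_q(\partial r\cdot x)\circ\eps_r(x).
\]
\item A map $\mu\colon X_0\to V^*$, invariant under $X_1$ and $V$, with $\iota_{v_\X}\omega=d\langle\mu,v\rangle$.
\end{enumerate}
Tangent vectors to $\X$ are tangent vectors to $X_0$ modulo $\ker\omega$.

An \emph{equivalence} of Hamiltonian stacks is an equivalence of the stacky tori together with an equivalence of the stacks which preserves $\omega$ and $\mu$. Since polytopes are taken up to translation, moment maps are taken up to a constant. It does not matter whether equivalences are also required to be equivariant: Proposition~\ref{invariance} does not assume equivariance, and Theorem~\ref{uniqueness} provides it.

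\subsection*{Maps from manifolds}

A map $\xi\colon Y\to\X$ from a manifold is given by maps from open subsets of $Y$ to $X_0$, glued by a cocycle of arrows. In local computations we treat $\xi$ as a map to $X_0$. A smooth function $f\colon Y\to V$ gives a new map $f\cdot\xi$. It has the same moment map $p=\mu\circ\xi$, and the moment map equation gives
\begin{equation}\label{twist}
(f\cdot\xi)^*\omega=\xi^*\omega+d\langle dp,f\rangle.
\end{equation}

\subsection*{$V$-arrows}

A \emph{$V$-arrow} $x\vto y$ is a pair $(v,\gamma)$, where $v\in V$ and $\gamma\colon v\cdot x\to y$ is an arrow. We call $v$ its \emph{displacement}, so that ordinary arrows are the $V$-arrows of displacement zero. The $V$-arrows form a groupoid under
\[
(v',\gamma')(v,\gamma)=(v+v',\gamma'\circ(v'\cdot\gamma)).
\]
Those from $x$ to itself are called \emph{$V$-loops}. Put
\[
\zeta_q=(\partial q,\eps_q(x)\n)\colon x\vto x.
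\]
The identities above say that $\zeta_q\zeta_r=\zeta_{q+r}$, and that $\zeta_q$ commutes with all $V$-arrows. A \emph{$V$-isomorphism} $\xi\vto\eta$ between maps $Y\to\X$ is a smooth family of $V$-arrows. In other words, it is a smooth $f\colon Y\to V$ together with an isomorphism $f\cdot\xi\cong\eta$.

\begin{lemma}[Rigidity]\label{rigid}\leavevmode
\begin{enumerate}
\item If $Y$ is connected, two $V$-isomorphisms $\xi\vto\eta$ which have the same displacement and agree at one point are equal.
\item Let $M\to\X$ be \'etale. Two sections of the source map of $M\times_\X M\rightrightarrows M$ over a connected open set which agree at one point are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of agreement is closed, because manifolds of arrows are Hausdorff. In (1) it is open because $X_1\to X_0\times X_0$ is an immersion, and in (2) because the source map is \'etale.
\end{proof}

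\begin{lemma}[Flows]\label{flows}
Let a vector space $E$ act on $Y$, let $\lambda\colon E\to V$ be linear, and let $\xi\colon Y\to\X$ satisfy $d\xi(e_Y)=(\lambda e)_\X$ for all $e\in E$. There is a unique smooth family of $V$-arrows
\[
\tau(e,y)\colon\xi(y)\vto\xi(e\cdot y)
\]
with displacement $\lambda e$ and $\tau(0,y)=1$. It satisfies $\tau(e+e',y)=\tau(e,e'\cdot y)\,\tau(e',y)$.
\end{lemma}

\begin{proof}
The map $F(e,y)=(-\lambda e)\cdot\xi(e\cdot y)$ has zero derivative along $E$, so its local lifts to \'etale charts are locally independent of $e$. For fixed $y$, the arrows $F(0,y)\to F(e,y)$ therefore form a covering space of $E$. The identity arrow at $e=0$ extends to a section. This section is smooth in $y$, since along a compact path in $E$ it is a composite of finitely many transition arrows between charts. Applying $\lambda e$ to it gives $\tau$. The other assertions follow from rigidity.
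\end{proof}

For a point $x$, let $\s_x=\{v\in V\mid d\langle\mu,v\rangle_x=0\}$. We call $x$ \emph{regular} if $\s_x=0$. Taking $Y=\{x\}$ and $E=\s_x$ in Lemma~\ref{flows} gives $V$-loops $\tau_x(v)$ for $v\in\s_x$. Define a subgroup of $Q$ by
\[
L_x=\{q\in Q\mid\partial q\in\s_x\text{ and }\tau_x(\partial q)=\zeta_q\}.
\]
By uniqueness, $\tau(e,y)=\tau_{\xi(y)}(\lambda e)$ whenever $e_Y$ vanishes at $y$. For the same reason, a $V$-arrow $x\vto x'$ conjugates $\tau_x$ to $\tau_{x'}$. Hence both $\s_x$ and $L_x$ are constant along $V$-arrows.

\section{Toric symplectic stacks}\label{sec3}

\begin{definition}[{\cite[Definition~3.2]{H}}]\label{toricdef}
A Hamiltonian $\G$-stack $(\X,\omega,\mu)$ is a \emph{compact toric symplectic stack}, or a \emph{toric stack} for short, if:
\begin{enumerate}
\item $\dim\X=2n$, where $n=\dim\G$;
\item the coarse quotient $\X^\coarse$ is compact and connected;
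\item $\G^\coarse$ acts transitively on each nonempty fiber of $\mu^\coarse$;
\item for every point $x$ over a regular value $p$, the orbit map $\G\to\mu\n(p)$ through $x$ is an equivalence;
\item the regular points are open and dense in $\X^\coarse$.
\end{enumerate}
\end{definition}

Given (1), the last three conditions are equivalent to the following.
\begin{itemize}
\item[(T)] Two points are joined by a $V$-arrow if and only if they have the same image under $\mu$.
\item[(F)] If $x$ is regular, $q\mapsto\zeta_q$ is a bijection from $Q$ to the $V$-loops at $x$.
\item[(D)] The regular points are dense in $X_0$, and so in every \'etale chart.
\end{itemize}
Indeed, (T) restates (3), and it shows that a fiber with one regular point has only regular points. The map $V\to\mu\n(p)$, $v\mapsto v\cdot x$, is then \'etale and surjective, and (F) says that the orbit map is fully faithful. Finally, (D) restates (5), because $X_0\to\X^\coarse$ is open.

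In the rest of this section and in Sections~\ref{sec4} and~\ref{sec5}, $\X$ is a toric stack.

\begin{lemma}\label{autos}
Let $Y$ be connected, and suppose $\xi\colon Y\to\X$ takes a dense subset to regular points. Then every $V$-isomorphism $g\colon\xi\vto\xi$ equals $\zeta_q$ for a unique $q\in Q$.
\end{lemma}

\begin{proof}
By (F), on a dense open set the displacement of $g$ takes values in the countable group $\partial(Q)$. Its derivative therefore vanishes everywhere, and it is constant. At one regular point $g=\zeta_q$ for a unique $q$, and rigidity applies.
\end{proof}

\section{Local normal form}\label{sec4}

In this section we show that $\X$ is covered by standard \'etale charts. On $\C^k$ we use the angles given by $w_j=|w_j|e^{2\pi i\theta_j}$ and the form $\omega_{\C^k}=\sum_j d\theta_j\wedge d(\pi|w_j|^2)$.

Let $V=\s\oplus\uu$, let $\lambda_1,\dots,\lambda_k$ be a basis of $\s$, and let $O\subset V^*$ be an open ball centered at $p_0$. The \emph{local model} is $M=\uu\times S$, where
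\[
S=\{(p,w)\in O\times\C^k\mid\pi|w_j|^2=\langle p-p_0,\lambda_j\rangle\text{ for all }j\}.
\]
It has coordinates $u\in\uu$, $p|_\uu$ and $w$, and it contracts to the point $o=(0,p_0,0)$. We give it the symplectic form $d\langle dp,u\rangle+\omega_{\C^k}$ and the moment map $p$. Then $\uu$ acts by translation, $\lambda_j$ rotates $w_j$ with period one, and the fibers of $p$ are the $V$-orbits. We need the toric case of the classical slice theorem.

\begin{theorem}[\cite{GS,Ma}; see also \cite{De}]\label{slice}
Let $\Lambda\subset\s$ and $\Gamma\subset\uu$ be lattices. Consider an effective Hamiltonian action of $V/(\Lambda\oplus\Gamma)$ on a connected symplectic $2n$-manifold, and a point $y$ with stabilizer $\s/\Lambda$ and moment $p_0$. For some basis $\lambda_1,\dots,\lambda_k$ of $\Lambda$ and some ball $O$, there is an isomorphism of Hamiltonian manifolds from $M/\Gamma$ to an invariant neighborhood of $y$, taking $o$ to $y$.
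\end{theorem}

Call an \'etale map $\phi\colon N\to\X$ a \emph{complete chart} if $N$ is connected and the Hamiltonian vector fields of the functions $\langle\mu\circ\phi,v\rangle$ are complete. Then $V$ acts on $N$, and Lemma~\ref{flows} applies to $\phi$.

\begin{lemma}\label{periods}
For a complete chart $\phi\colon N\to\X$, there is a subgroup $L\subset Q$ with the following properties.
\begin{enumerate}
\item If $q\in L$, then $\partial q$ acts trivially on $N$ and $\tau(\partial q,y)=\zeta_q$ for all $y$.
\item $\partial$ maps $L$ isomorphically onto the stabilizer of any regular point. In particular, this stabilizer is the kernel of the action.
\item $L_{\phi(y)}=L\cap\partial\n(\s_{\phi(y)})$ for all $y\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $V$-arrow $\kappa_q(y)=\tau(\partial q,y)\,\zeta_q\n$ has displacement zero, so it is an arrow of $N\times_\X N$ from $y$ to $\partial q\cdot y$. Let $L$ be the set of $q$ for which $\kappa_q$ is the unit section. This is a subgroup satisfying (1). By rigidity, membership in $L$ can be tested at any one point, which gives (3). If $y$ is regular and $v\cdot y=y$, then by (F) we have $\tau(v,y)=\zeta_q$ for exactly one $q$. This $q$ lies in $L$ and $\partial q=v$, which gives (2).
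\end{proof}

\begin{theorem}[Local normal form]\label{normalform}
Let $x\in X_0$, let $p_0=\mu(x)$, and let $\uu$ be a complement to $\s=\s_x$.
\begin{enumerate}
\item The group $L_x$ has a basis $q_1,\dots,q_k$ such that the vectors $\lambda_j=\partial q_j$ form a basis of $\s$, and such that for small $O$ there is a complete chart $\phi\colon M\to\X$ from the corresponding local model. This chart preserves the symplectic forms and moment maps, takes $o$ to $x$, and has $L=L_x$.
\item Every $V$-loop at $x$ has the form $\tau_x(v)\,\zeta_q\n$ with $v\in\s$ and $q\in Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find some complete chart through $x$. We then show that its periods form a lattice in $\s$, so that the slice theorem applies.

Let $\Sigma\subset X_0$ be a small submanifold through $x$ whose tangent space is complementary to $\ker\omega$ and the $\uu$-orbit. The map $\uu\times\Sigma\to\X$, $(u,y)\mapsto u\cdot y$, is \'etale. If $y\in\Sigma\cap\mu\n(p_0)$, then (T) gives a $V$-arrow $x\vto y$. After composing with some $\tau_x(v)$, its displacement $u$ lies in $\uu$, so $(-u)\cdot y$ is isomorphic to $x$. By second countability, only countably many points of an \'etale chart are isomorphic to $x$. Hence $\Sigma\cap\mu\n(p_0)$ is countable.

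We can therefore choose a closed coordinate ball $D\subset\Sigma$ centered at $x$ whose boundary sphere $D'$ misses $\mu\n(p_0)$. Let $\Sigma_0$ be the component of $x$ in $D\setminus\mu\n(\mu(D'))$. It is open in $\Sigma$, and the fibers of $\mu$ on $\Sigma_0$ are compact. Put $N=\uu\times\Sigma_0$. The Hamiltonian vector fields on $N$ are invariant under translation by $\uu$. They project to vector fields on $\Sigma_0$ which are tangent to the compact fibers, and hence complete. Their $\uu$-components can then be integrated, so $N$ is a complete chart.

By (D) there is a regular point $y\in N$. Let $\Lambda\subset V$ be its stabilizer, which is discrete. The fiber of $\mu$ through $y$ is an $n$-manifold in which all orbits are open, and hence closed. So $V/(\Lambda+\uu)\cong(V\cdot y)/\uu$ is compact. By Lemma~\ref{periods}, $\Lambda$ fixes every point of $N$. In particular it fixes $(0,x)$, whose stabilizer is $\s$. Therefore $\Lambda$ is a lattice in $\s$.

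Choose a lattice $\Gamma\subset\uu$. The torus $V/(\Lambda\oplus\Gamma)$ acts on $N/\Gamma$, and $(0,x)$ has stabilizer $\s/\Lambda$. The action is effective: if $v\in\s$ acts trivially on $N/\Gamma$, it acts on $N$ as a deck transformation with a fixed point, so $v\in\Lambda$. Theorem~\ref{slice} gives a map $M\to N/\Gamma$, which lifts to $N$ because $M$ is contractible. Composing with $N\to\X$ gives $\phi$. Lemma~\ref{periods} for $\phi$ shows that $\partial$ maps $L$ isomorphically onto $\bigoplus_j\Z\lambda_j\subset\s$, and that $L=L_x$. This proves (1).

For (2), let $g$ be a $V$-loop at $x$ with displacement $v$. Then $\tau(-v,o)\,g$ is an arrow of $M\times_\X M$. Extend it to a section $b$ of the source map over a connected neighborhood of $o$, and take a regular point $y$ there. The target of $b(y)$ lies in the fiber of $y$, so it equals $v'\cdot y$ for some $v'$. By (F), $b(y)=\tau(v',y)\,\zeta_q\n$ for some $q$, and comparing displacements gives $v'=\partial q$. So $b$ agrees with $\kappa_q$ at $y$, and by rigidity also at $o$. Hence $g=\tau(v+\partial q,o)\,\zeta_q\n$. Here $v+\partial q$ fixes $o$, so it lies in $\s$.
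\end{proof}

\section{Moment polytope}\label{sec5}

\begin{definition}
A \emph{labeled polytope} consists of a quasilattice $\partial\colon Q\to V$, a simple $n$-dimensional polytope $\Delta\subset V^*$, and an element $q_j\in Q$ for each facet $F_j$, such that $\lambda_j=\partial q_j$ is a nonzero inward normal to $F_j$. An \emph{isomorphism} of labeled polytopes is an isomorphism of quasilattices which matches the polytopes up to translation and takes labels to labels.
\end{definition}

\begin{theorem}\label{polytope}
The image $\Delta=\mu(\X)$ is a simple polytope. It has a unique labeling such that, for every $x$, the elements $q_1,\dots,q_k$ of Theorem~\ref{normalform} are the labels of the facets containing $\mu(x)$.
\end{theorem}

\begin{proof}
In the notation of Theorem~\ref{normalform}, $\mu(\phi(M))=C\cap O$, where $C$ is the cone defined by $\langle p-p_0,\lambda_j\rangle\ge0$ for $j\le k$. By (T), the preimage of $C\cap O$ in $\X^\coarse$ is the $V$-saturation of $\phi(M)$, which is open. Its complement is compact, and has image missing $p_0$. So $\Delta$ agrees with $C$ near $p_0$.

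The Tietze--Nakajima theorem says that a closed, connected, locally convex subset of $\R^n$ is convex (see \cite{BK}). So $\Delta$ is convex, and it lies in each of the cones $C$. By compactness, finitely many of these cones describe $\Delta$ near all of its points. Then $\Delta$ is open and closed in their intersection, and so equals it. Hence $\Delta$ is a simple polytope.

By (T), $L_x$ depends only on $\mu(x)$. Over the relative interior of a facet it is infinite cyclic, with a unique generator whose image in $V$ points inward. At a point of $M$ where only $w_j$ vanishes, this generator is $q_j$, by Lemma~\ref{periods}(3). So the generator is locally constant on the open facet, and hence constant. We take it as the label.
\end{proof}

\begin{proposition}\label{invariance}
Equivalent toric stacks have isomorphic labeled polytopes.
\end{proposition}

\begin{proof}
Let $\Phi\colon\X\to\X'$ be the equivalence of stacks. Identify $V$ with $V'$ by the equivalence of tori, and translate so that $\mu'\circ\Phi=\mu$. Then $\Phi$ matches the Hamiltonian vector fields. Lemma~\ref{flows} for the map $X_0\to\X'$ gives $V$-arrows $\tau(v,x)\colon\Phi(x)\vto\Phi(v\cdot x)$, which are natural in $x$ by rigidity. So $(v,\gamma)\mapsto\Phi(\gamma)\,\tau(v,x)$ is a smooth, fully faithful functor on $V$-arrows. It preserves displacements, and hence takes $\tau_x$ to $\tau_{\Phi(x)}$.

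By Lemma~\ref{autos}, this functor takes $\zeta_q$ to $\zeta'_{\alpha(q)}$, where $\alpha(q)\in Q'$ is locally constant on $X_0$. It is also constant along arrows, so it is constant because $\X^\coarse$ is connected. By (F), $\alpha\colon Q\to Q'$ is an isomorphism. We have $\partial'\alpha=\partial$ and $\alpha(L_x)=L_{\Phi(x)}$, so $\alpha$ takes labels to labels.
\end{proof}

\begin{remark}\label{comparison}
A decorated stacky moment polytope \cite[Definition~5.2]{H} carries a subgroup $\Lambda_F\subset\partial(Q)$ for each face $F$. These are determined by the groups of the facets, which are infinite cyclic. So a decoration is the same as a choice of inward normals $\lambda_j\in\partial(Q)$. For a toric stack, Hoffman defines $\Lambda_F$ by intersecting the normal space of $F$ with the kernel of the action on a local model over a point of the open face $F$. By Lemma~\ref{periods}, this group is $\partial(L_x)$ for $x$ over that point. So his invariant is obtained from ours by replacing each $q_j$ with $\partial q_j$.
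\end{remark}

\section{Classification}\label{sec6}

\begin{theorem}\label{main}
Sending a compact toric symplectic stack to its labeled polytope gives a bijection from equivalence classes of compact toric symplectic stacks to isomorphism classes of labeled polytopes.
\end{theorem}

\begin{proof}
The map is well defined by Theorem~\ref{polytope} and Proposition~\ref{invariance}. Below we attach a model $\X_\Delta$ to each labeled polytope, and isomorphic labeled polytopes visibly have equivalent models. The map is injective by Theorem~\ref{uniqueness} and surjective by Theorem~\ref{existence}.
\end{proof}

Let $\Delta$ have labels $q_1,\dots,q_d$. Write $\Delta=\{p\mid\ell_j(p)\ge0\text{ for all }j\}$, where $\ell_j$ is the affine function with linear part $\lambda_j$ which vanishes on $F_j$. Define $\beta\colon\Z^d\to Q$ by $e_j\mapsto q_j$, and $\lambda\colon\R^d\to V$ by $e_j\mapsto\lambda_j$. The \emph{moment-angle manifold} of $\Delta$ is
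\[
Z=\{(p,z)\in V^*\times\C^d\mid\pi|z_j|^2=\ell_j(p)\text{ for all }j\}.
\]
We denote its points by $z$, and put $J(z)=\{j\mid z_j=0\}$. Since $\Delta$ is simple, $\lambda$ is injective on $\R^{J(z)}$. As local coordinates near $z$ we can use the $z_j$ with $j\in J(z)$, the remaining angles $\theta_j$, and $n-|J(z)|$ linear functions of $p$. So $Z$ is a compact manifold of dimension $n+d$. Let $\omega_Z$ be the pullback of $\omega_{\C^d}$. The group $\R^d$ acts on $Z$ by $z_j\mapsto e^{2\pi it_j}z_j$, and its orbits are the fibers of $p$.

The $d$-dimensional abelian Lie group
\[
H=(\R^d\times Q)/\{(m,\beta(m))\mid m\in\Z^d\}
\]
acts on $V\times V^*\times\C^d$ by
\[
[t,q]\cdot(v,p,z)=(v-\lambda t+\partial q,\;p,\;t\cdot z).
\]
It preserves the symplectic form $\Omega=d\langle dp,v\rangle+\omega_{\C^d}$, and its moment map has components $\pi|z_j|^2-\ell_j(p)$. The zero level is $V\times Z$, and there the action is locally free. So the restriction of $\Omega$ to $V\times Z$ is basic and has rank $2n$, and its kernel is tangent to the $H$-orbits. Let $V$ act by translation, and put $\eps_q=[0,q]$ and $\mu=p$. This makes $H\ltimes(V\times Z)$ a Hamiltonian groupoid, and we define $\X_\Delta$ to be its stack.

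For $U$ open in $\Delta$, let $Z_U\subset Z$ be its preimage. We call the loop $t\mapsto te_j\cdot z$, $0\le t\le1$, the \emph{$j$-th circle} through $z$.

\begin{lemma}\label{circles}
If $U$ is convex and nonempty, then $Z_U$ is connected. Its fundamental group is generated by the $d$ circles through any point with $J(z)=\emptyset$.
\end{lemma}

\begin{proof}
Removing the codimension two submanifolds $\{z_j=0\}$ leaves the product of $(\R/\Z)^d$ with a convex set. Every loop can be moved off these submanifolds.
\end{proof}

\section{Local uniqueness}\label{sec7}

In this section and the next, $\X$ is a toric stack with labeled polytope $\Delta$. Suppose that $\xi\colon Z_U\to\X$ satisfies
\begin{equation}\label{pullback}
\xi^*\omega=\omega_Z,\qquad\mu\circ\xi=p.
\end{equation}
By \eqref{twist}, the map $\Xi(v,z)=v\cdot\xi(z)$ pulls $\omega$ back to $\Omega$. Since $\Omega$ has rank $2n$ on $V\times Z$, the map $\Xi$ is a submersion, and its derivative kills the $H$-orbits. The last statement means that $d\xi(t_Z)=(\lambda t)_\X$ for all $t\in\R^d$. So Lemma~\ref{flows} gives $V$-arrows $\tau_\xi(t,z)$.

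\begin{definition}
A \emph{Delzant map over $U$} is a map $\xi\colon Z_U\to\X$ which satisfies \eqref{pullback} and
\begin{equation}\label{labelcondition}
\tau_\xi(e_j,z)=\zeta_{q_j}\qquad\text{for all $j$ and all $z\in Z_U$.}
\end{equation}
\end{definition}

By rigidity, if $Z_U$ is connected it is enough to check \eqref{labelcondition} at one point.

\begin{proposition}\label{local}
Every $p_0\in\Delta$ has a neighborhood over which there is a Delzant map. Any two Delzant maps are $V$-isomorphic near each point where both are defined.
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_k$ be the facets through $p_0$. Let $\phi\colon M\to\X$ be a chart as in Theorem~\ref{normalform}, with $O$ so small that it misses the other facets and $U=\Delta\cap O$ equals $\mu(\phi(M))$. The angles $\theta_{k+1},\dots,\theta_d$ identify $Z_U$ with $S\times(\R/\Z)^{d-k}$. Let $\pr\colon Z_U\to\{0\}\times S\subset M$ be the projection, and put $\sigma=\phi\circ\pr$.

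On the cover $S\times\R^{d-k}$, consider the map $\bigl(\sum_{j>k}\theta_j\lambda_j\bigr)\cdot\sigma$. Adding $m\in\Z^{d-k}$ to the angles translates this map by $\partial\beta(m)$. The arrows $\eps_{\beta(m)}$ form a cocycle, so the map descends to a map $\xi\colon Z_U\to\X$. By \eqref{twist},
\[
\xi^*\omega=\omega_{\C^k}+\sum_{j>k}d\theta_j\wedge d\ell_j=\omega_Z.
\]
For $j>k$, the $V$-arrow $\tau_\xi(te_j,z)$ is $(t\lambda_j,1)$ on the cover, so \eqref{labelcondition} holds by the way we descended. For $j\le k$, it is a translate of the $V$-arrow $\tau(t\lambda_j,\pr z)$ of the chart, so \eqref{labelcondition} holds because $q_j\in L$. Thus $\xi$ is a Delzant map.

Now let $\eta$ be any Delzant map, and let $z^0$ lie over $p_0$. It suffices to show that $\eta$ is $V$-isomorphic to $\sigma$ near $z^0$. By (T), after translating $\eta$ by a constant in $V$ we may assume $\eta(z^0)\cong\phi(o)$. Since $\phi$ is \'etale, near $z^0$ the map $\eta$ lifts to a map $(u,p,w)$ into $M$. This lift takes the vector field of $e_j$ to that of $\lambda_j$.

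Fix $j\le k$, and write $w_j=W(z_j)$, with the other local coordinates on $Z$ as parameters. Equivariance under $e_j$ says that $aW_a-\bar aW_{\bar a}=W$ for small $a\in\C$, where subscripts denote derivatives. It follows that $\frac{d}{dr}\bigl(rW(ra)\bigr)=2ra\,W_a(ra)$, and so
\[
w_j=z_jg_j,\qquad\text{where } g_j=\int_0^1 2r\,W_a(rz_j)\,dr\text{ is smooth.}
\]
Since $\pi|w_j|^2=\ell_j(p)=\pi|z_j|^2$, we have $|g_j|=1$. Near $z^0$ write $g_j=e^{2\pi if_j}$, with $f_j$ real and smooth. Then the lift of $\eta$ is $f\cdot\pr$, where $f=u+\sum_{j\le k}f_j\lambda_j$. The $V$-arrows $\tau(f(z),\pr z)$ of the chart form a $V$-isomorphism $\sigma\vto\eta$.
\end{proof}

\section{Global uniqueness}\label{sec8}

We first compare Delzant maps over a convex set. We then glue them to a Delzant map over all of $\Delta$, and show that this map identifies $\X$ with the model.

\begin{lemma}\label{convex}
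Let $\xi$ and $\eta$ be Delzant maps over a convex open set $U\subset\Delta$. There are smooth functions $f\colon Z_U\to V$ and $h\colon Z_U\to\R$ such that $\eta\cong f\cdot\xi$ and $dh=\langle dp,f\rangle$.
\end{lemma}

\begin{proof}
By Proposition~\ref{local} and Lemma~\ref{autos}, the germs of $V$-isomorphisms $\xi\vto\eta$ form a principal $Q$-bundle over $Z_U$. Take a point $z$ with $J(z)=\emptyset$. Then $\xi(z)$ is regular, so by (F) a germ at $z$ is determined by its value $g$. Consider the family
\[
g_t=\tau_\eta(te_j,z)\,g\,\tau_\xi(te_j,z)\n
\]
along the $j$-th circle. By Lemma~\ref{autos} applied to short arcs, it agrees locally with sections of the bundle, so it is a lift of the circle. By \eqref{labelcondition}, $g_1=\zeta_{q_j}g\,\zeta_{q_j}\n=g$. So the bundle has no monodromy, by Lemma~\ref{circles}. A global section gives $f$.

By \eqref{twist} and \eqref{pullback}, the form $\langle dp,f\rangle$ is closed. It vanishes along the circles, so it is exact, again by Lemma~\ref{circles}.
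\end{proof}

\begin{proposition}\label{global}
There is a Delzant map $Z\to\X$.
\end{proposition}

\begin{proof}
Fix linear coordinates on $V^*$, and call a bounded open coordinate box $P$ \emph{good} if there is a Delzant map over $P\cap\Delta$. By Proposition~\ref{local} and compactness, all sufficiently small boxes are good. Let $y$ be one of the coordinates, and let $a<b$. We claim that if $P_-=P\cap\{y<b\}$ and $P_+=P\cap\{y>a\}$ are good, then so is $P$. Given this, repeatedly splitting the longest side into two overlapping pieces of two thirds its length shows that every box is good, including one which contains $\Delta$.

We may assume that neither $P_-$ nor $P_+$ contains $P\cap\Delta$. Let $\xi$ and $\eta$ be Delzant maps over $P_-\cap\Delta$ and $P_+\cap\Delta$, and take $f$ and $h$ over the overlap as in Lemma~\ref{convex}. Choose $a<a'<b'<b$ and a smooth function $\chi$ on $V^*$ which is $0$ where $y\le a'$ and $1$ where $y\ge b'$. Its derivative $\chi'$ takes values in $V$. Put
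\[
\tilde f=\chi(p)\,f+h\,\chi'(p),
\]
and extend $\tilde f$ by zero over the rest of $P_-\cap\Delta$. The form $\langle dp,\tilde f\rangle=d(\chi(p)h)$ is closed, so $\tilde f\cdot\xi$ satisfies \eqref{pullback}. Where $b'<y<b$ we have $\tilde f\cdot\xi=f\cdot\xi\cong\eta$. So $\tilde f\cdot\xi$ on $\{y<b\}$ and $\eta$ on $\{y>b'\}$ glue to a map over $P\cap\Delta$ which satisfies \eqref{pullback}. It satisfies \eqref{labelcondition} where $y>b'$, and hence everywhere.
\end{proof}

\begin{theorem}\label{uniqueness}
There is a $\G$-equivariant equivalence $\X_\Delta\simeq\X$ which preserves the symplectic forms and moment maps.
\end{theorem}

\begin{proof}
Let $\xi\colon Z\to\X$ be a Delzant map. For $[t,q]\in H$ and $z\in Z$, put
\[
\Psi([t,q],z)=\tau_\xi(t,z)\,\zeta_q\n\colon\xi(z)\vto\xi(t\cdot z).
\]
This is well defined by \eqref{labelcondition}, and it respects composition. We claim that $\Psi$ is a bijection from $\{[t,q]\mid t\cdot z=z'\}$ to the set of $V$-arrows $\xi(z)\vto\xi(z')$.

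Both sets are empty unless $z$ and $z'$ lie over the same point of $\Delta$. In that case they lie in one $\R^d$-orbit, so we may assume $z'=z$. Write $x=\xi(z)$ and $J=J(z)$. The stabilizer of $z$ in $H$ is $(\R^J\times Q)/\Z^J$, and $\Psi$ sends $(t,q)\in\R^J\times Q$ to $\tau_x(\lambda t)\,\zeta_q\n$. By Theorem~\ref{polytope}, $\lambda$ maps $\R^J$ isomorphically onto $\s_x$, and $L_x=\beta(\Z^J)$. So $\Psi$ is onto by Theorem~\ref{normalform}(2). It sends $(t,q)$ to the identity exactly when $\lambda t=\partial q$ and $q\in L_x$, that is, when $(t,q)=(m,\beta(m))$ for some $m\in\Z^J$. This proves the claim.

The submersion $\Xi\colon V\times Z\to\X$ is surjective by (T), so it is an atlas. An arrow $\Xi(v,z)\to\Xi(v',z')$ is the same as a $V$-arrow $\xi(z)\vto\xi(z')$ of displacement $v-v'$. Hence $\Psi$ defines a smooth bijective morphism of groupoids over $V\times Z$,
\[
H\ltimes(V\times Z)\longrightarrow(V\times Z)\times_\X(V\times Z).
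\]
It is an immersion because $H$ acts locally freely. Both sides have dimension $2n+2d$, so it is an isomorphism. Thus $\Xi$ induces an equivalence $\X_\Delta\simeq\X$, which preserves $\omega$ and $\mu$. It commutes strictly with $V$ and takes the arrow $[0,q]$ to $\eps_q$, so it is equivariant.
\end{proof}

\section{Existence and decorated polytopes}\label{sec9}

\begin{theorem}\label{existence}
For every labeled polytope $\Delta$, the model $\X_\Delta$ is a compact toric symplectic stack whose labeled polytope is $\Delta$.
\end{theorem}

\begin{proof}
The model has dimension $2n$ and moment image $\Delta$. Since $\lambda$ is onto, $\{0\}\times Z$ maps onto the coarse quotient, which is therefore compact and connected. The fibers of $\mu$ are the orbits of $V\times H$, which gives (T). At $x=(v,z)$ we have $\s_x=\lambda(\R^J)$, where $J=J(z)$, which gives (D).

The group of $V$-loops at $x$ is the stabilizer $(\R^J\times Q)/\Z^J$ of $z$ in $H$. In this group $\zeta_q=[0,-q]$, and $\tau_x(\lambda t)=[t,0]$ for $t\in\R^J$. Taking $J=\emptyset$ gives (F). In general, $[t,0]=[0,-q]$ exactly when $t\in\Z^J$ and $q=\beta(t)$. So $L_x=\beta(\Z^J)$, and the labels are the $q_j$.
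\end{proof}

This completes the proof of Theorem~\ref{main}. We now return to decorated polytopes. Let $K=\ker\partial$. Call a toric stack \emph{split} if it is equivalent to $\B K\times\X'$ with the action of $\B K\times\G'$, where $\X'$ is a toric stack for the stacky torus $\G'$ presented by $\partial(Q)\subset V$. If $K=0$, every toric stack is split.

\begin{corollary}\label{decorated}\leavevmode
\begin{enumerate}
\item The decorated stacky moment polytope gives a bijection from equivalence classes of split toric stacks to isomorphism classes of decorated polytopes. In particular, \cite[Theorem~6.1]{H} holds as stated for all stacky tori with $\partial$ injective.
\item A decorated polytope with normals $\lambda_1,\dots,\lambda_d$ comes from exactly one equivalence class of toric stacks if and only if the map
\[
\Hom(\partial(Q),K)\to K^d,\qquad\psi\mapsto(\psi(\lambda_1),\dots,\psi(\lambda_d))
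\]
is onto.
\end{enumerate}
\end{corollary}

\begin{proof}
Call a labeling \emph{split} if some homomorphic section of $Q\to\partial(Q)$ takes each $\lambda_j$ to $q_j$. This property is invariant under isomorphism. For a split labeling, the section writes $H$ as $K\times H'$ with $K$ acting trivially. So the models of split labelings are the products of $\B K$ with the models for $\G'$. By Theorem~\ref{uniqueness}, these represent exactly the split stacks.

The group $\partial(Q)$ is free, so sections exist, and every decoration lifts to a split labeling. An isomorphism of decorated polytopes identifies the groups $K$, the groups $\partial(Q)$ and the normals. Combining these identifications by means of the sections gives an isomorphism between any two split lifts. Now (1) follows from Theorem~\ref{main} and Remark~\ref{comparison}.

It follows that a decorated polytope comes from just one class exactly when all of its lifts are split. Write $Q=K\times\partial(Q)$. The lifts are $q_j=(a_j,\lambda_j)$ with $(a_j)\in K^d$ arbitrary. Such a lift is split exactly when $a_j=\psi(\lambda_j)$ for some homomorphism $\psi$. This proves (2).
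\end{proof}

\begin{example}\label{counterexample}
Let $Q=\Z\times\Z/2$, let $\partial\colon Q\to\R$ be the first projection, and let $\Delta=[0,1]$. Then $Z=S^3$, and $\X_\Delta$ is the quotient of $S^3$ by the subgroup $H_0=\{[t,q]\in H\mid\lambda t=\partial q\}$. Take $q_1=(1,0)$.

If $q_2=(-1,0)$, then $H_0=S^1\times\Z/2$ and $\X_\Delta=\mathbb{CP}^1\times\B(\Z/2)$. If $q_2=(-1,1)$, then $H_0=\R/2\Z$ is a circle acting with weights $(2,2)$, and $\X_\Delta=\mathbb{P}(2,2)$. Both are toric stacks for the same stacky torus, and both have the decoration $\Lambda_F=\Z$ at each endpoint. The first has the connected double cover $\mathbb{CP}^1$. The second has no connected double cover, since $S^3$ is simply connected and the circle is connected. So they are not equivalent as stacks.
\end{example}

\begin{remark}
The step of \cite{H} which fails here is Lemma~8.6, which claims that every toric stack is split. Its proof trivializes a $K$-gerbe over the regular points and extends the trivialization across their complement. That complement has codimension two, and the trivialization can have monodromy around it. The components $a_j\in K$ of the labels record this monodromy.
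\end{remark}

\end{document}
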